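\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Xb}{\overline{X}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\hocolim}{hocolim}

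\title{Independence of tautological classes for strata of differentials with few simple zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Larson proved that, on a stratum of $\ell$-differentials of genus $g$ with $N$ simple zeros, the generators of the tautological ring are independent up to degree roughly $\min\{g/3, N-g\}$. For all $\ell$, and all orders of the other zeros and poles, we replace $N-g$ by $(N-3)/2$. For holomorphic abelian differentials we obtain $(N-1)/2$. Thus the number of simple zeros needed in a given degree does not depend on the genus, and the number needed for the full range $g/3$ drops from $4g/3$ to $2g/3$. We also show that the cohomology of strata of finite area stabilizes whenever $g$ and $N$ tend to infinity, at any relative rate.
\end{abstract}

\maketitle

\section{Introduction}

A pluricanonical divisor on a smooth curve determines a flat metric with cone points, and fixing the cone angles cuts out a stratum of differentials. For $g\geq 2$, $\ell\geq 1$ and a tuple of integers $\mu=(m_1,\ldots,m_n)$ with sum $\ell(2g-2)$, let $\P^\ell(\mu)\subset\M_{g,n}$ be the locus where $\sum m_ix_i\sim\ell K_C$. Its tautological ring $R^*(\P^\ell(\mu))$ is the subring of the Chow ring generated by the $\psi$ and $\kappa$ classes and by the first Chern class $\eta$ of the line bundle spanned by the differential. Coefficients are rational throughout. Put
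\[
F_\mu=\begin{cases}\qq[\eta]&\text{if no $m_i$ equals $-\ell$,}\\
\qq[\psi_i : m_i=-\ell]&\text{otherwise.}\end{cases}
\]
Chen \cite{Ch19} showed that $F_\mu\to R^*(\P^\ell(\mu))$ is surjective. The question is where its kernel begins.

Write $\mu=(m_1,\ldots,m_k,1^N)$. Set $\delta=1$ if $\ell=1$ and all $m_i\geq0$, and $\delta=0$ otherwise. Chen and Larson \cite[Theorem 1.1]{CL} proved that there is no kernel in degrees
\[
*\leq\min\{g/3,\ N-g-1+\delta\}.
\]
They conjecture that, in the absence of poles of order $\ell$, a relation appears in degree $\lfloor g/3\rfloor+1$. Their bound gives no information in positive degree unless $N>g$, and it reaches $g/3$ only when $N$ is about $4g/3$. We remove the genus from the second term.

\begin{thm}\label{main}
Let $\mu=(m_1,\ldots,m_k,1^N)$ and suppose that $\P^\ell(\mu)$ is non-empty. Then $F_\mu\to R^*(\P^\ell(\mu))$ is an isomorphism in degrees
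\[
*\leq\min\Bigl\{\frac g3,\ \frac{N-3}{2}+\delta\Bigr\}.
\]
\end{thm}

This range always contains that of \cite{CL}. For holomorphic abelian differentials and $p\leq g/3$, it gives $\eta^p\neq0$ as soon as there are $2p+1$ simple zeros, where \cite{CL} requires $g+p$. The same gain holds for the full cohomology.

\begin{thm}\label{stable}
Suppose in addition that all $m_i>-\ell$. Then $\qq[\eta]\to H^*(\P^\ell(\mu)/\mathbb S_N)$ is an isomorphism in cohomological degrees
\[
*\leq\min\Bigl\{\frac{2g}3-1,\ \frac{N-3}{2}+\delta\Bigr\}.
\]
\end{thm}

In \cite[Lemma 4.2]{CL} the second term is $(N-g+\delta)/2$. Tosteson \cite{To} independently obtained the range $N/2-2g/3$ for abelian differentials, along with integral results, and asked whether stability persists for strata of higher codimension.

We follow \cite{CL} in passing to the partial compactification $\Xb$ on which the simple zeros may collide. They approximate $\Xb$ by a projective bundle over $\M_{g,k}$. For small $N$ this is impossible, since $\Xb$ does not dominate $\M_{g,k}$. Our main step, Theorem \ref{approx}, shows that $\Xb$ nevertheless has the cohomology of a bundle of infinite projective spaces, up to degree about $N$. For $\ell=1$ we reduce this, by linear duality, to a vanishing theorem for Hurwitz spaces, which we prove in Section \ref{sec:hur}. For $\ell\geq2$ we use the flat geometry of an auxiliary abelian differential. Both cases are carried out in Section \ref{sec:bar}. Sections \ref{sec:pure} and \ref{sec:stab} then deduce the two theorems, by the excision and counting arguments of \cite[Sections 3 and 4]{CL}.

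\begin{rem}
The bound $(N-1)/2$ for holomorphic abelian differentials cannot be replaced by $N/2$ in general, because $\eta=0$ on the nonvarying stratum $\P^1(2,1,1)$ \cite[Corollary 1.6]{Ch26}. For large $g$ one may hope that Theorem \ref{main} needs no simple zeros at all. Chen \cite[Corollary 1.4]{Ch26} proved this in degree one for holomorphic abelian differentials. We do not prove it in higher degrees. Our method shows that all low degree classes on $\Xb$ are tautological, and this can fail immediately beyond the range of Theorem \ref{approx}: for $g\geq5$ the stratum $\P^1(2g-4,1,1)$ has a non-tautological divisor \cite[Corollary 1.9]{Ch26}.
\end{rem}

\section{A vanishing theorem for Hurwitz spaces}\label{sec:hur}

\subsection{Notation and statement}
Let $\overline\cc$ be the plane together with its circle at infinity, and let $D\subset\overline\cc$ be a closed disc. A \emph{surface over $D$} is a compact oriented surface $Y$ without closed components, together with an orientation preserving covering $\partial Y\to\partial D$. Let $d=d(Y)$ be its degree and put $b=b(Y)=d-\chi(Y)$. We allow $r=r(Y)$ interior marked points $y_j$, carrying integers $e_j\geq0$ with sum $e=e(Y)$.

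Let $\HH(Y)$ be the space of branched coverings $f\colon Y\to D$ that extend the boundary covering and vanish to order at least $e_j$ at each $y_j$. They are taken modulo homeomorphisms of $Y$ isotopic to the identity relative to $\partial Y$ and the $y_j$. Arbitrary ramification is allowed. Let $\HH^+(Y)$ be the hypersurface where some vanishing order exceeds $e_j$.

The mapping class group $\Mod(Y)$ acts freely on $\HH(Y)$. For $D=\overline\cc$ the quotient is a Hurwitz space. If non-empty, it is a smooth variety of dimension $b+r-e$: locally $f$ deforms as a monic polynomial, and the conditions at $y_j$ say that its lowest coefficients vanish. The branch divisor and the values $f(y_j)$ define a map
\[
\beta\colon\HH(Y)\to\mathbb B=\Sym^b\cc\times\cc^r,
\]
which is quasi-finite on the quotient. We use the convention $\widetilde H^{-1}(\varnothing)=\qq$.

\begin{thm}\label{hur}
If $Y$ is connected, then $\widetilde H^j(\HH(Y))=0$ for $j<d-e-2$.
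\end{thm}

For large $d$ this follows from Riemann--Roch, as in \cite{Bi}. Indeed, suppose $Y$ has genus $h$ and $n$ boundary circles, and
\begin{equation}\label{RR}
d-e-r\geq 2h+n-1.
\end{equation}
Then $\HH(Y)$ is a bundle of affine spaces over a Teichm\"uller space, and $\HH^+(Y)$ meets each fiber in $r$ independent hyperplanes. So $\HH(Y)$ is contractible, as is $\HH^+(Y)$ if $r>0$. We need a range that does not involve $h$. See \cite{We} for related results on Picard groups.

For connected $Y$, with $0$ in the interior of $D$ if $r>0$, define
\[
M^*(Y)=\begin{cases}\widetilde H^{*-1}(\HH(Y))&r=0,\\ H^*(\HH(Y),\HH^+(Y))&r>0,\end{cases}
\qquad
c(Y)=\begin{cases}1&r=0,\\ e(Y)&r>0.\end{cases}
\]

\begin{prop}\label{M}
We have $M^j(Y)=0$ for $j<d(Y)-c(Y)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{hur}, assuming Proposition \ref{M}]
For $r=0$ the two statements agree. Forgetting a marked point with $e_j=0$ is a fibration with contractible fibers, so we may assume that $r>0$ and all $e_j>0$. We induct on $e$. For $S\subset\{1,\ldots,r\}$, let $Y_S$ be obtained by lowering $e_j$ by one for every $j\notin S$. There is a Mayer--Vietoris spectral sequence
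\[
E_1^{p,q}=\bigoplus_{|S|=p}\widetilde H^q(\HH(Y_S))\ \Longrightarrow\ M^{p+q}(Y_\varnothing).
\]
The abutment vanishes for $p+q<d-e+r$. By induction, the terms with $p<r$ vanish for $p+q<d-e+r-2$. Hence $E_1^{r,q}=\widetilde H^q(\HH(Y))$ vanishes for $q<d-e-1$.
\end{proof}

\subsection{Splittings of a surface}
We first treat a many-sheeted analogue of the splitting complexes of \cite{GKRW}. Let $Z$ be an unmarked surface of degree $d$ over a disc whose boundary is divided into a lower and an upper arc. A \emph{splitting} is an isotopy class of decompositions $Z=Z^-\cup Z^+$ along $d$ disjoint arcs, such that $Z^-$ and $Z^+$ meet $\partial Z$ in the preimages of the lower and the upper arc. Then $Z^\pm$ are surfaces of degree $d$ over half discs, and $b(Z^-)+b(Z^+)=b(Z)$. Let $L(Z)$ be the poset of splittings with $b(Z^\pm)>0$, ordered by inclusion of $Z^-$.

Put $\rk Z=d-\#\pi_0(Z)$. Then $\rk Z\leq\rk Z^-+\rk Z^+$. Also $\rk Z\leq b(Z)$, with equality exactly when $Z$ is a union of discs.

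\begin{lem}\label{split}
Suppose $b(Z)>0$. Then $\widetilde H_j(L(Z))=0$ for $j<\rk Z-2$. The same holds for $j=\rk Z-2$ unless $Z$ is a union of discs.
\end{lem}

\begin{proof}
Choose a point on each of the $d$ lower intervals of $\partial Z$. Consider the complex of systems of disjoint, pairwise non-isotopic, non-trivial arcs with ends at these points, boundary parallel arcs included. The complex of essential arcs on a connected oriented surface with points on every boundary circle is contractible, except for a polygon, where it is a sphere \cite{Ha}. It follows that the link $\lk\sigma$ of any simplex $\sigma$ of our complex, possibly empty, has no reduced homology below its dimension.

View $\sigma$ as a graph on the $d$ points, and let $\rk\sigma$ be the number of edges in a maximal forest of $\sigma$. A maximal simplex has rank $\rk Z$, so $\dim\lk\sigma\geq\rk Z-\rk\sigma-1$. Let $\Phi_\sigma\subset\lk\sigma$ consist of those $\tau$ that are forests after $\sigma$ is contracted. We claim that
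\[
\widetilde H_j(\Phi_\sigma)=0\quad\text{for } j<\rk Z-\rk\sigma-1,
\]
and we use descending induction on $|\sigma|$. For $\tau\in\lk\sigma$, let $\tau_0$ be the set of edges of $\tau$ that lie on a cycle after $\sigma$ is contracted. Filter the augmented chain complex of $\lk\sigma$ by $|\tau_0|$. The graded pieces are the augmented chain complexes of the $\Phi_{\sigma\cup\tau_0}$, shifted by $|\tau_0|$. If $\tau_0\neq\varnothing$, then $\rk(\sigma\cup\tau_0)\leq\rk\sigma+|\tau_0|-1$. Therefore $H_j(\lk\sigma,\Phi_\sigma)=0$ for $j<\rk Z-\rk\sigma$, and the claim follows. In particular, the complex of forests $\Phi(Z)=\Phi_\varnothing$ has no reduced homology below degree $\rk Z-1$.

We now argue as in \cite[Section 9]{Qu}, by induction on $b(Z)$. If $Z$ is a union of discs, let $\Phi'$ be the $(\rk Z-2)$-skeleton of $\Phi(Z)$. Otherwise let $\Phi'=\Phi(Z)$. Taking a regular neighborhood of a forest and the lower intervals maps the poset of simplices of $\Phi'$ to $L(Z)$. Build the mapping cylinder from $\Phi'$ by adding the splittings in decreasing order of $b(Z^-)$. Each one is attached along the join $\Phi(Z^-)*L(Z^+)$, which has no reduced homology below degree
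\[
(\rk Z^--1)+(\rk Z^+-2)+1\geq\rk Z-2.
\]
So $\widetilde H_j(\Phi')\to\widetilde H_j(L(Z))$ is surjective for $j\leq\rk Z-2$. The source vanishes in the stated degrees.
\end{proof}

\subsection{Proof of Proposition \ref{M}}
We use the following form of Artin vanishing \cite[Theorem 10.3.8]{KS}, \cite[Chapter 6]{Sc}, in which stalks may have infinite dimension.
\begin{quote}
(A) If $\G$ is a weakly constructible complex on a Stein space, concentrated in perverse degrees $\geq a$, then $H^j_c(\G)=0$ for $j<a$.
\end{quote}
The pushforward of a local system from a smooth Zariski open subset of dimension $a$ satisfies this hypothesis.

We may take $D=\overline\cc$, and we induct on $r-\chi(Y)$. If $r-\chi(Y)\leq0$, then $Y$ is an unmarked disc, an unmarked annulus or a once-marked disc. In these cases $M^*(Y)=0$, except for the marked disc with $d=e$, where it is $\qq$ in degree $0$. Assume from now on that $r-\chi(Y)>0$. Write $c=c(Y)$. Put $\epsilon=2$ if $r=0$ and $\epsilon=0$ if $r>0$; this shift accounts for translations of $\cc$.

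\medskip
\textbf{Step 1: a filtered complex on $\mathbb B$.}
A \emph{basic} open set $U\subset\mathbb B$ is given by disjoint closed round discs $D_i$ with $0\notin\partial D_i$. We prescribe how many branch values, and which marked values, lie in the interior of each $D_i$, with at least one value in each. These sets form a basis of the topology.

A \emph{decomposition} of type $U$ is a map $Y\to\overline\cc$ that extends the boundary covering and is an orientation preserving covering over the complement of the open discs. We require the preimage of $D_i$ to be a surface over $D_i$ with the prescribed $b$ and the prescribed marked points. Two decompositions are identified if they agree over that complement after an isotopy of $Y$. The connected components of the preimages of the $D_i$ are called \emph{pieces}. Every component of the rest of $Y$ meets $\partial Y$, so the product of the mapping class groups of the pieces injects into $\Mod(Y)$ \cite{PR}. Hence
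\begin{equation}\label{local}
\beta^{-1}(U)=\coprod_{\Delta}\ \prod_{P}\HH(P),
\end{equation}
where $\Delta$ runs over decompositions of type $U$ and $P$ over the pieces of $\Delta$. Shrinking each disc does not change the set of decompositions or the homotopy types of the factors.

Suppose first that $r=0$. Let $I$ run over sets of pieces that are not discs, ordered by inclusion, and call the members of $I$ \emph{selected}. Put
\[
\mathcal X_s(U)=\coprod_\Delta\ \hocolim_{|I|\leq s}\ \prod_{P\notin I}\HH(P),
\]
where the maps in the diagram are projections. This is a functor of $U$: when $U$ is enlarged, select those new pieces that contain a selected piece. Let $\F$ be the sheafification of $U\mapsto C^*(\mathcal X_\infty(U))$. Since $\HH(P)$ is contractible for a disc $P$, the complex $\F$ is quasi-isomorphic to a single sheaf, whose stalks are the spaces of functions on the sets of decompositions. Moreover,
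\begin{equation}\label{gr}
\mathcal X_s(U)/\mathcal X_{s-1}(U)\simeq\bigvee_{\Delta,\,|I|=s}\Bigl(\prod_{P\notin I}\HH(P)\Bigr)_+\wedge\bigwedge_{P\in I}\operatorname{Cone}(\HH(P))/\HH(P).
\end{equation}
A selected factor has reduced cohomology $M^*(P)$.

If $r>0$, let $\F$ be the derived pushforward along $\beta$ of the constant sheaf on $\HH(Y)\smallsetminus\HH^+(Y)$, extended by zero. Now the selected pieces of $\Delta$ are all the pieces that have marked points and lie over a disc containing $0$. By \eqref{local}, the cochains over $U$ again have the form \eqref{gr}, with selected factors $\HH(P)/\HH^+(P)$.

In both cases $t=\sum_{P\in I}(b(P)+r(P))$ can only grow when $U$ is enlarged. We filter $\F$ by $t$ if $r>0$, and by $s$ and then $t$ if $r=0$. The filtration is finite. In the associated graded complex, the restriction maps that survive are those under which no selected piece merges with another or acquires further branch points or marked points.

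\medskip
\textbf{Step 2: the total complex.} We claim that
\begin{equation}\label{abut}
H^{j+\epsilon}_c(\mathbb B,\F)=0\quad\text{for } j<d-c.
\end{equation}
If $r>0$, then $\F$ lies in perverse degrees $\geq b+r-e>d-e$. Indeed, $\HH^+(Y)$ is a hypersurface in a manifold of that dimension, and direct images along coverings and quasi-finite maps preserve lower bounds. So (A) applies.

If $r=0$, take real parts, $\Sym^b\cc\to\Sym^b\rr$. A fiber has the form $\prod\Sym^{b_i}\rr$. Vertical lines separating the columns of branch values cut $Y$ into surfaces $Z_i$ of degree $d$ with $b(Z_i)=b_i$. A cell of $\Sym^{b_i}\rr$ with $q$ distinct points, together with a decomposition of $Z_i$ over it, is the same as a chain of $q-1$ elements of $L(Z_i)$. So the compactly supported cellular cochain complex of the fiber is dual to
\[
\bigoplus_{(Z_i)}\ \bigotimes_i\widetilde C_{*-2}(L(Z_i)).
\]
Since $Y$ is connected, $\sum\rk Z_i\geq d-1$. If every $Z_i$ is a union of discs, then $\sum\rk Z_i=b\geq d$. In either case Lemma \ref{split} shows that there is no cohomology below degree $d$. The direct image sheaves on $\Sym^b\rr$ are invariant under translation, so they have no compactly supported sections. Thus $H_c^j(\mathbb B,\F)=0$ for $j\leq d$, which is \eqref{abut}.

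\medskip
\textbf{Step 3: the graded pieces.}
Fix a graded piece of $\F$. Let $V$ be the Hurwitz space of the following data.
\begin{itemize}
\item A smooth, possibly disconnected, branched cover $f\colon C\to\overline\cc$, with boundary identified with $\partial Y$.
\item An unordered collection of disjoint non-empty finite sets $Q_P\subset C$, each lying over a single point $w_P\in\cc$.
\item For each of these, the topological type of a connected surface $P$, such that replacing a small neighborhood of every $Q_P$ by $P$ gives a surface homeomorphic to $Y$.
\end{itemize}
If $r=0$, there are $s$ surfaces $P$ and none is a disc. If $r>0$, then every $w_P$ is $0$ and every $P$ carries some of the marked points. The remaining $r'$ marked points have $e_j=0$, and are distinct points of $C$ at which $f\neq0$. In both cases $\sum(b(P)+r(P))=t$, and the local degrees along $Q=\bigcup Q_P$ are constant on components of $V$.

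The variety $V$ is smooth. Its dimension is $b-\sum b(P)+s$ if $r=0$, and $b-\sum b(P)+r'$ if $r>0$. It has a quasi-finite map to $\mathbb B$, which places the branch values and marked values of $P$ at $w_P$. Let $p\colon\overline V\to\mathbb B$ be the normalization of $\mathbb B$ in $V$. Then $\overline V$ is normal and affine, and contains $V$ as a dense open subset.

In a decomposition of type $U$, replace each selected piece by a union of discs branched over a single point $w_P$. This identifies $\prod_{P\notin I}\HH(P)/\Mod(P)$, times the discs in which the $w_P$ move if $r=0$, with an open and closed subset of $V\cap p^{-1}(U)$. Call the components of $p^{-1}(U)$ obtained in this way \emph{admissible}, and let $V'$ be their union over all $U$. Thus $V\subset V'\subset\overline V$.

By \eqref{gr} and the last sentence of Step 1, the graded presheaf is a product of factors indexed by the admissible components, with restriction maps given by their inclusions. These factors define a complex $\G$ on $V'$, and the graded piece is $p_!\G$. Formula \eqref{gr} also describes $\G$ on each admissible component. It is the derived pushforward of its restriction to $V$. That restriction has locally constant cohomology, and each stalk is a product of copies of the reduced cohomology of the smash product of the selected factors.

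\smallskip
\textit{Claim:} $V'$ is Stein.

\smallskip
\textit{Proof:} Call a point of $C$ special if it is a ramification point, a marked point or a point of $Q$. Define $\rho\colon V\to(0,1]$ as the minimum of $1$, of the numbers $|f(y_j)|$ for marked points $y_j\in C$, and of the distances in the flat metric $|df|$ from a point of $Q$ to another special point. On the dense Zariski open set where the special points do not collide, $\rho$ is locally a minimum of absolute values of finitely many non-vanishing holomorphic functions. So $-\log\rho$ is plurisubharmonic there.

Let $x\in\overline V$, and let $U$ be given by discs of small radius $\varepsilon$ centered at the values occurring in $p(x)$. By normality, $V$ meets the component of $p^{-1}(U)$ through $x$ in a connected set. The covers in this set agree outside the discs. The components of their preimages of the discs have diameter $O(\varepsilon)$, and have fixed boundaries, Euler characteristics, marked points and points of $Q$. Hence $\rho$ varies by $O(\varepsilon)$ on this set, and so extends continuously to $\overline V$. We have $\rho(x)=0$ exactly when one of these components contains both a point of $Q$ and another special point, or when some $f(y_j)$ tends to $0$. Thus $V'=\{\rho>0\}$.

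A continuous function on a normal space that is plurisubharmonic off a nowhere dense analytic subset is plurisubharmonic \cite{GR}. Adding to $-\log\rho$ the squared norm in an affine embedding of $\overline V$, we get a continuous strongly plurisubharmonic exhaustion of $V'$. A complex space with such an exhaustion is Stein \cite{Na}. This proves the claim.

\smallskip
Fix a component of $V$, and let $Y'$ be the complement in $Y$ of the surfaces $P$. Put $r'=0$ if $r=0$. Suppose that $r'-\chi(Y')>0$, which includes the case with no selected pieces. Then the induction hypothesis applies to every $P$, so $\G|_V$ lies in degrees $\geq\sum(d(P)-c(P))$. If $r>0$, apply (A) to $V'$. If $r=0$, first write $V'$ as the product of the translation group $\cc$ and the slice where the branch divisor has barycenter $0$, and apply (A) to the slice. Since $d(P)-b(P)=\chi(P)$, both cases give
\begin{equation}\label{noncollar}
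H_c^{j+\epsilon}(\G)=0\quad\text{for } j<d-c+r'-\chi(Y').
\end{equation}
In particular, this component contributes nothing when $j\leq d-c$.

\medskip
\textbf{Step 4: collars.}
Suppose now that $r'-\chi(Y')\leq0$. Each component of $Y'$ meets both $\partial Y$ and some $P$. Hence $r'=0$, there is a single $P$, and $Y'$ is a collar of $\partial Y$.

Let $\vec d=(d_1,\ldots,d_n)$ and $\vec a\leq\vec d$ be the degrees of the boundary circles of $Y$ and of $P$. We fix the underlying marked surface and write $M^*(\vec a)=M^*(P)$ and $|\vec a|=\sum a_i$. After subtracting $w_P$, the cover $f$ consists of the polynomials $z^{d_i}+\cdots+u_iz^{a_i}$ with $u_i\neq0$. So, apart from the factor $\cc$ of translations when $r=0$, this component of $V'$ is
\[
\Pi(\vec a)=\prod_{i:\,a_i<d_i}\bigl(\cc^*\times\cc^{d_i-a_i-1}\bigr).
\]
As $\Mod(P)=\Mod(Y)$, the stalk of $\G$ is a single copy of $M^*(\vec a)$. Let $E^*(\vec a)=H_c^*(\Pi(\vec a),\G)$.

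For any vector of boundary degrees, let $T_i$ be the fractional Dehn twist that rotates the $i$th boundary circle by one sheet. These commuting operators act on all the spaces above and preserve the filtration. To identify $P$ with a fixed model we must choose arguments of the $u_i$. So the monodromy of $\G$ around $u_i=0$ is $T_i^{\pm1}$, acting on $M^*(\vec a)$.

If $a_i=d_i$, the twist $T_i$ of $Y$ acts on $E^*(\vec a)$ through its action on $M^*(\vec a)$. If $a_i<d_i$, it acts trivially. Indeed, it substitutes $\exp(2\pi\sqrt{-1}/d_i)\,z$ for $z$, and rotating the non-leading coefficients gives an isotopy from this map to the identity.

\medskip
\textbf{Step 5: conclusion.}
Shift all degrees down by $\epsilon$. For every $\vec d$ we have a spectral sequence of modules over $\qq[T_1^{\pm1},\ldots,T_n^{\pm1}]$. By \eqref{abut}, its abutment vanishes in degrees $<|\vec d|-c$. By \eqref{noncollar}, its first page consists only of the $E^*(\vec a)$ in degrees $\leq|\vec d|-c$. The differentials between these terms decrease $|\vec a|$. By \eqref{RR}, $M^*(\vec a)=0$ for all but finitely many $\vec a$. We now imitate the proof that Koszul homology detects the top degree of a graded module of finite length.

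Suppose that the proposition fails for some vector of boundary degrees. For $S\subset\{1,\ldots,n\}$, let $M_S^*(\vec a)$ be obtained from $M^*(\vec a)$ by inverting $T_i-1$ for all $i\notin S$. Choose $S$ minimal such that $M_S^j(\vec a)\neq0$ for some $\vec a$ and some $j<|\vec a|-c$. Choose such a pair with $\tau=j-|\vec a|$ minimal, and then with $|\vec a|$ minimal. By minimality of $S$, each $T_i-1$ with $i\in S$ acts locally nilpotently on $M_S^j(\vec a)$. So these $T_i$ have a common non-zero invariant vector.

Define $\vec d$ by adding $1$ to $a_i$ for each $i\in S$. In the spectral sequence for $\vec d$, invert $T_i-1$ for $i\notin S$. Only the terms $E^*(\vec a')$ with $a_i'=d_i$ for all $i\notin S$ remain, and their coefficients become $M_S^*(\vec a')$. Such a term vanishes below degree
\[
\tau+|\vec a'|+\sum_{a_i'<d_i}\bigl(2(d_i-a_i')-1\bigr)\geq\tau+|\vec d|.
\]
If $|\vec a'|<|\vec a|$, then it vanishes below degree $\tau+|\vec d|+2$. One extra degree comes from the minimality of $|\vec a|$, and the other from an index with $d_i-a_i'\geq2$.

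In degree $\tau+|\vec d|$, the term for $\vec a$ is the space of invariants found above, so it is non-zero. By these estimates no differential can reach it or leave it. It therefore survives to the abutment. This is a contradiction, since $\tau<-c$. \qed

\section{The partial compactification $\Xb^\ell(m_1,\ldots,m_k)$}\label{sec:bar}

Fix integers $m_1,\ldots,m_k$ and put
\[
N=\ell(2g-2)-\sum m_i,\qquad \nu=N-2+2\delta.
\]
Following \cite{CL}, let $\Xb=\Xb^\ell(m_1,\ldots,m_k)$ parameterize a pointed curve in $\M_{g,k}$ and an effective divisor $D$ with $\sum m_ix_i+D\sim\ell K_C$. It carries the class $\eta=c_1(\O(-1))$. The open subset $X$ where $D$ is reduced and disjoint from the $x_i$ is $\P^\ell(\mu)/\mathbb S_N$.

Since $\Xb$ can be singular for $\ell\geq2$, we adopt the convention of \cite{CL} that $H^i(\Xb)$ means Borel--Moore homology in real codimension $i$. Cohomology classes map to it by cap product with the fundamental class.

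\begin{thm}\label{approx}
Suppose $\nu\geq1$. Then $\Xb$ is irreducible of dimension $2g-3+k+N+\delta$, and
\[
H^*(\M_{g,k})[\eta]\longrightarrow H^*(\Xb)
\]
is bijective for $*\leq\nu-1$ and injective for $*=\nu$.
\end{thm}

\subsection{The case $\ell=1$}
Write $\sum m_ix_i=E^+-E^-$, where $E^+$ and $E^-$ are disjoint effective divisors of degrees $a$ and $e$. On $\M_{g,k}$ let $\E$ and $\J$ be the bundles with fibers $H^0(K_C(E^-))$ and $H^0(K_C|_{E^+})$. Their ranks are $v=g+e-1+\delta$ and $a$. Then $\Xb\subset\pp\E$ is the projectivized kernel of $\E\to\J$. As $\nu<2v$, it suffices to prove that $\Xb$ is smooth of codimension $a$ and that
\begin{equation}\label{goal}
H^j(\pp\E,\Xb)=0\quad\text{for } j\leq\nu.
\end{equation}
We may assume $a>0$.

By Serre duality, $\J^\vee$ is the bundle of principal parts with poles bounded by $E^+$. The kernel $K$ of $\J^\vee\to\E^\vee$ consists of the principal parts of functions in $H^0(\O_C(E^+-E^-))$. Stratify the complement of the zero section in $\J^\vee$ by the exact pole orders $d_i$. A stratum $\Theta$ with $\sum d_i=d$ has codimension $a-d$.

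Let $Y$ be the surface of genus $g$ with a boundary circle of degree $d_i$ for each $d_i>0$, and with a marked point of order $\max(-m_i,0)$ for every other $i$. The scheme $K\cap\Theta$ is the Hurwitz space of $Y$, modulo the finite choice of sheets at infinity, and modulo translations if $e=0$. So it is empty or smooth of dimension $2g-2+k+d-e-\delta=\dim\Theta-v$. Thus the equations of $K$ are transverse on every stratum.

The orbifold universal cover of $\Theta$ is a bundle with contractible fibers over Teichm\"uller space. The preimage of $K$ in it is $\HH(Y)$, or $\HH(Y)/\cc$ if $e=0$. Theorem \ref{hur} therefore gives $H^j(\Theta,K\cap\Theta)=0$ for $j<d-e-1$. By transversality, the Gysin sequences of the stratification apply to pairs, and $\Theta$ contributes only in degrees at least $2(a-d)+d-e-1\geq a-e-1$. Dividing by $\cc^*$ preserves this vanishing, so
\begin{equation}\label{dualvan}
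H^j(\pp\J^\vee,\pp K)=0\quad\text{for } j<a-e-1.
\end{equation}

We now use the Cayley trick. Let $I\subset\pp\E\times_{\M_{g,k}}\pp\J^\vee$ be the hypersurface where the natural pairing vanishes. Smoothness of $I$ is equivalent both to transversality of the equations of $\pp K$ and to transversality of the equations of $\Xb$. So $\Xb$ is smooth of codimension $a$. The complement of $I$ is a bundle of affine spaces of dimension $a-1$ over $\pp\E\smallsetminus\Xb$, and of dimension $v-1$ over $\pp\J^\vee\smallsetminus\pp K$. Proper base change gives
\[
H^j(\pp\E,\Xb)\cong H^{j+2a-2}(\pp\E\times_{\M_{g,k}}\pp\J^\vee,I)\cong H^{j+2a-2v}(\pp\J^\vee,\pp K).
\]
By \eqref{dualvan} this vanishes for $j<2v-a-e-1=\nu+1$, which proves \eqref{goal}. \qed

\subsection{The case $\ell\geq2$}
Here $\nu=N-2$. Let $\mathcal T$ be the Teichm\"uller space of $\M_{g,k}$, with mapping class group $\Gamma$. Let $B$ be the manifold of tuples $(C,x,D,s)$, where $(C,x)\in\mathcal T$, $D\in\Sym^NC$, and $s\in H^0(K_C)^\vee$ lifts the Abel--Jacobi class of $\sum m_ix_i+D-\ell K_C$. The section $s$ is a form of Veech's holonomy map \cite{Ve}. Its zero locus $Z$ satisfies $Z/\Gamma=\Xb$.

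Let $\E$ now denote the Hodge bundle on $B$, and let $S$ be the complement of its zero section. Put $w=\re s(\omega)$ for $\omega\in S$, and $S_-=\{w<0\}$. By the definition of the Abel--Jacobi map, $w=\re\int_\gamma\omega$ for an integral chain $\gamma$ with boundary
\[
\Delta=\sum m_ix_i+D-\ell\operatorname{div}\omega.
\]

\begin{lem}\label{flat}
We have $H_j(S,S_-)=0$ for $j<2g-2+N$.
\end{lem}

\begin{proof}
Dimensions in this proof are real. By Alexander duality we must show that $H_c^i(S\smallsetminus S_-)=0$ for $i>\dim S-(2g-2+N)$.

A \emph{horizontal path} is a path along which $\int\omega$ is real and increases at unit speed. It may pass through zeros of $\omega$. A \emph{horizontal chain} is a finite sum of such paths. Let $\R\subset S\smallsetminus S_-$ be the set where $\Delta$ bounds a horizontal chain of length at most $w$. After discarding loops, such a chain is a sum of a bounded number of paths. So $\R$ is closed, by Arzel\`a--Ascoli.

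\smallskip
\emph{Reduction to $\R$.} Stratify $S$ by the multiplicities and incidences of $\operatorname{div}\omega$, $D$ and the $x_i$. Each stratum $T$ covers a stratum of translation surfaces whose marked set $\Sigma$ is the union of these supports. For $t\in\rr^\Sigma$, the real Rel deformation moves each $v\in\Sigma$ horizontally by $t_v$. By \cite[Theorem 6.1]{BSW}, it is defined exactly when $|\alpha|+t(\partial\alpha)>0$ for each of the finitely many horizontal saddle connections $\alpha$. It is continuous, with open domain, and it changes $w$ by $t(\Delta)$.

By linear programming duality, the infimum of $t(\Delta)$ over this convex set is
\[
-\min\Bigl\{\sum u_\alpha|\alpha| : u_\alpha\geq0,\ \sum u_\alpha\partial\alpha=\Delta\Bigr\},
\]
where the minimum of the empty set is $+\infty$. This is a network flow problem, so a finite minimum is attained at integers $u_\alpha$. Hence a point of $T$ can be moved into $S_-$ if and only if it is not in $\R$.

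By a partition of unity, choose such a $t$ continuously on $T\smallsetminus\R$. Deforming by $\theta t$, for $0\leq\theta\leq1$, stays in $T\smallsetminus\R$ and preserves $T\cap S_-$. So the inclusion of $T\cap S_-$ in $T\smallsetminus\R$ is a homotopy equivalence. By duality $H_c^*(T\smallsetminus(S_-\cup\R))=0$ for every $T$. Therefore $H_c^*(S\smallsetminus S_-)=H_c^*(\R)$.

\smallskip
\emph{The cohomology of $\R$.} It suffices to treat the open subsets $\R_L=\R\cap\{w<L\}$. Forgetting $D$ and $s$ gives a map $q\colon\R_L\to\Omega$, where $\Omega$ is the space of non-zero abelian differentials over $\mathcal T$. Note that $\dim\Omega=\dim S-2N$.

Fix $(C,x,\omega)\in\Omega$. Call the zeros of $\omega$ and the points $x_i$ \emph{vertices}. For a vertex $v$ where $\omega$ has order $o_v$, let $\St_v$ be the tree formed by $v$ and its $o_v+1$ outgoing horizontal rays, each continued up to but excluding the next vertex. These trees are disjoint.

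At a point of the fiber of $q$, the divisor $D$ lies in some $\prod_v\Sym^{j_v}\St_v$. Let $\lambda(D)$ be the sum of the distances of its points from the roots. Sliding the points of $D$ in their trees keeps the chain horizontal, and changes its length, $w$ and $\lambda(D)$ by the same amount. So the fiber is a locally finite disjoint union of sets
\[
\Bigl\{D\in\prod_v\Sym^{j_v}\St_v:\lambda(D)<L-w_0\Bigr\}.
\]
There is one for each point of the fiber with $D=\sum j_vv$, and $w_0\in[0,L)$ is the value of $w$ at that point. On the frontier of such a set, a point of $D$ reaches the end of a saddle connection, and $w_0$ increases by a definite amount. So these sets are the strata of a finite filtration by closed subsets.

Each set is homeomorphic to $\prod_v\Sym^{j_v}\St_v$, by radial rescaling. The group $H_c^*(\St_v)$ is $\qq^{o_v}$ in degree one. Hence the compactly supported cohomology of the set is $\bigotimes_v\bigwedge^{j_v}\qq^{o_v}$, in degree $N$.

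If this is non-zero, then $j_v\leq o_v$ for all $v$. Since $\ell\geq2$, every unmarked zero of $\omega$ then has negative coefficient in $\Delta$ when $D=\sum j_vv$. So each such zero is joined to some $x_i$ by a horizontal path of length at most $L$. Let $\Omega_L\subset\Omega$ be the closed set with this property. We have shown that $Rq_!\qq$ is concentrated in degree $N$ and supported on $\Omega_L$.

A stratum of $\Omega$ with $z$ distinct unmarked zeros has codimension $2(2g-2-z)$. In its period coordinates, $\Omega_L$ lies in a countable union of linear subspaces of codimension $z$. Thus $\dim\Omega_L\leq\dim\Omega-(2g-2)$. The Leray spectral sequence gives $H_c^i(\R_L)=0$ for $i>\dim\Omega-(2g-2)+N$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx} for $\ell\geq2$]
The space $S_-$ is a bundle of open half spaces over $B\smallsetminus Z$. Apply Lemma \ref{flat} to the equivariant long exact sequence of the triple $(\E,S,S_-)$. It shows that the $H^*_\Gamma(B)$-linear map
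\[
H^i_\Gamma(B)\cong H^{i+2g}_\Gamma(\E,S)\longrightarrow H^{i+2g}_\Gamma(\E,S_-)\cong H^{i+2g}_\Gamma(B,B\smallsetminus Z)
\]
is bijective for $i\leq N-3$ and injective for $i=N-2$. The last group is the Borel--Moore homology of $\Xb$ in degree $2(2g-3+k+N)-i$. Since $Z$ is cut out by $g$ equations, every component of $\Xb$ has complex dimension at least $2g-3+k+N$. The cases $i\leq0$ therefore show that $\Xb$ is irreducible of this dimension, and that $1$ maps to a non-zero multiple of $[\Xb]$.

It remains to compute $H^*_\Gamma(B)$. Let $\pi$ be the universal curve over $B$ and put $K=c_1(\omega_\pi)$. The class
\[
\eta=\tfrac1{2g-2}\,\pi_*\Bigl(K\cdot\bigl(\ell K-\textstyle\sum m_ix_i-D\bigr)\Bigr)
\]
restricts to $\eta$ on $\Xb$. A fiber of $B\to\mathcal T$ is the pullback to $\Sym^NC$ of the universal cover of the Jacobian. On it, $-\eta$ is the class of the divisors containing a given point.

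By the Lefschetz hyperplane theorem, $\Sym^NC\to\Sym^{N'}C$ is $N$-connected for $N'\geq N$. For large $N'$, the corresponding cover of $\Sym^{N'}C$ is a projective bundle over $\cc^g$. So the fiber has cohomology $\qq[\eta]$ in degrees below $N$. The Leray--Hirsch argument gives $H^*_\Gamma(B)=H^*(\M_{g,k})[\eta]$ in degrees at most $N-2$.
\end{proof}

\section{The pure weight cohomology of $X$}\label{sec:pure}

From here on all degrees are cohomological. Let $A=\qq[\eta,\psi_1,\ldots,\psi_k,\kappa_1,\kappa_2,\ldots]$. By Harer stability and the Madsen--Weiss theorem, the polynomial ring on the $\psi$ and $\kappa$ classes injects into $H^*(\M_{g,k})$ for $*\leq2g/3$ and surjects for $*\leq(2g-2)/3$; see \cite{Wa} and \cite[Theorem 2.1]{CL}. Combined with Theorem \ref{approx}, this shows for $\nu\geq1$ that
\begin{equation}\label{ranges}
A\to H^*(\Xb)\ \text{ is }\
\begin{cases}\text{injective}&\text{for } *\leq\min\{2g/3,\ \nu\},\\
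\text{surjective}&\text{for } *\leq\min\{(2g-2)/3,\ \nu-1\}.\end{cases}
\end{equation}

\begin{thm}\label{pure}
Suppose that $X$ is non-empty. The map $F_\mu\to\bigoplus_iW_iH^i(X)$ is injective for $*\leq\min\{2g/3,\nu-1\}$ and surjective for $*\leq\min\{(2g-2)/3,\nu-1\}$.
\end{thm}

Pullback along the finite cover $\P^\ell(\mu)\to X$ is injective on cohomology, and the resulting map from $F_\mu$ factors through $R^*(\P^\ell(\mu))$. Since $(\nu-1)/2=(N-3)/2+\delta$, Theorem \ref{main} follows.

\begin{proof}[Proof of Theorem \ref{pure}]
We use two standard properties of the lowest weight part of Borel--Moore homology. The localization sequence is right exact on it, and proper surjections induce surjections on it. The first property and \eqref{ranges} give surjectivity.

For injectivity, fix a degree $2p$ with $2\leq2p\leq\min\{2g/3,\nu-1\}$. Then
\[
2p-2\leq\min\{(2g-2)/3,\ \nu-3\}.
\]
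So a partial compactification with one or two fewer simple zeros is irreducible, and by \eqref{ranges} its group $H^{2p-2}$ is spanned by tautological classes.

The locus $\Xb_i\subset\Xb$ where $x_i\in D$ is $\Xb^\ell(m_1,\ldots,m_i+1,\ldots,m_k)$. It is the zero locus of a section of a line bundle with class
\[
\alpha_i=(\ell+m_i)\psi_i-\eta.
\]
Its tautological classes are restricted from $\Xb$. Hence the image of $H^{2p-2}(\Xb_i)$ lies in the image of $\alpha_iA$.

Let $\pi$ be the universal curve over $\Xb$, and put $K=c_1(\omega_\pi)$. The universal divisor $D$ has class $\xi=\ell K-\sum m_ix_i-\eta$. Over $U=\Xb\smallsetminus\bigcup\Xb_i$, let $\widetilde B$ be the locus of multiple points of $D$. It maps properly onto $U\smallsetminus X$, and it is an open subset of $\Xb^\ell(m_1,\ldots,m_k,2)$. So its lowest weight homology in codimension $2p-2$ is spanned by products of classes from $A$ with powers of $K$. Also, $\widetilde B$ is the zero locus of a first jet, and it is either empty or irreducible of codimension two. Hence its class is a positive multiple of $\xi(\xi+K)$. By the projection formula, the classes pushed forward from $\widetilde B$ lie in the ideal generated by
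\[
\gamma_j=\pi_*\bigl(K^j\xi(\xi+K)\bigr)=\ell(\ell+1)\kappa_{j+1}+\cdots\qquad(j\geq0).
\]
The omitted terms are polynomials in $\eta$, the $\psi_i$ and $\kappa_1,\ldots,\kappa_j$.

Since $A\to H^*(\Xb)$ is injective in degree $2p$, localization shows that the kernel of $A\to H^*(X)$ in this degree lies in the ideal generated by the $\alpha_i$ and the $\gamma_j$. The $\gamma_j$ eliminate the $\kappa$ classes. The $\alpha_i$ eliminate the $\psi_i$ with $m_i\neq-\ell$, and they also eliminate $\eta$ if some $m_i=-\ell$. So $F_\mu$ maps isomorphically onto the quotient by this ideal, which proves injectivity.
\end{proof}

\section{The stable cohomology of $X$}\label{sec:stab}

\begin{proof}[Proof of Theorem \ref{stable}]
Let $i\leq\min\{2g/3-1,(\nu-1)/2\}$. Injectivity in degree $i$ follows from Theorem \ref{pure}. We prove surjectivity by induction on $i$, for all signatures with orders $>-\ell$ at once. The case $i=0$ is irreducibility, so let $i\geq1$.

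Stratify $\partial=\Xb\smallsetminus X$ by the multiplicities $a_j$ of $D$ at the points $x_j$ and the numbers $b_j$ of unmarked points of multiplicity $j+1$, for $j\geq1$. Put $c=\sum a_j+\sum jb_j$. The corresponding stratum is smooth, and has codimension $c$ unless $\ell\geq2$ and it contains powers of holomorphic abelian differentials \cite{BCGGM}. In that exceptional case there are no simple zeros, so the real codimension is at least $2c-2\geq N-2>i+1$. Thus only non-exceptional strata with $2c\leq i+1$ contribute to the Borel--Moore homology of $\partial$ in degree $2\dim\Xb-i-1$. Denote this group by $H^{i+1}_\partial$.

Each of these strata is a finite quotient of a space of the same kind as $X$, with parameter $\nu'\geq\nu-2c$. We have
\[
2(i+1-2c)\leq\nu+1-4c\leq\nu'-1.
\]
By induction, its cohomology in degree $i+1-2c$ is zero if $i$ is even, and has dimension at most one if $i$ is odd. Consider the localization sequence
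\[
H^i(\Xb)\to H^i(X)\to H^{i+1}_\partial\to H^{i+1}(\Xb)\to H^{i+1}(X).
\]

If $i$ is even, then $H_\partial^{i+1}=0$. By \eqref{ranges}, $H^i(X)$ is then spanned by tautological classes, and hence by $\eta^{i/2}$.

If $i$ is odd, then $H^i(\Xb)=0$ by \eqref{ranges}. Assign to each stratum the monomial
\[
\eta^{(i+1)/2-c}\prod\psi_j^{a_j}\prod\kappa_j^{b_j}.
\]
These monomials are distinct and differ from $\eta^{(i+1)/2}$, so $\dim H_\partial^{i+1}\leq\dim A^{i+1}-1$. On the other hand, $A^{i+1}$ injects into $H^{i+1}(\Xb)$ by \eqref{ranges}, and its image in $H^{i+1}(X)$ is spanned by a power of $\eta$. So the image of $H_\partial^{i+1}$ has dimension at least $\dim A^{i+1}-1$. Therefore $H_\partial^{i+1}\to H^{i+1}(\Xb)$ is injective, and $H^i(X)=0$.
\end{proof}

\end{document}
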